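\documentclass{article}

\usepackage{a4wide}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,tabularx}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}

\newcommand{\TG}{\mathcal{G}}
\newcommand{\TDP}{\textsc{Temporally Disjoint Paths}}
\newcommand{\TDW}{\textsc{Temporally Disjoint Walks}}
\newcommand{\ADP}{\textsc{Arc-Disjoint Paths on DAGs}}
\newcommand{\seg}[2]{\langle #1,#2\rangle}

\title{Hardness without Gadgets: Simpler Proofs for\\ Temporally Disjoint Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Routes in a temporal graph are \emph{temporally disjoint} if no vertex is
occupied by two of them at once. Klobas, Mertzios, Molter, Niedermeier, and
Zschoche proved that finding temporally disjoint paths is NP-hard already for
two source-sink pairs and three time steps. We give a simpler proof. It starts
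from plain satisfiability and has no variable gadgets: the vertices form an
interval of integers, each layer is defined in one line, and the first two
layers depend only on the length of the interval.

We also give short proofs of their other headline results. For walks, the
problem is W[1]-hard and in XP with respect to the number of pairs. For both
paths and walks, it is NP-hard when the underlying graph is a path.
\end{abstract}

\section{Introduction}

In an undirected graph, one can decide in polynomial time whether a fixed
number of terminal pairs can be linked by vertex-disjoint paths~\cite{RS,KKR}.
Motivated by the routing of agents that must not collide, Klobas et
al.~\cite{KMMNZ} posed this question for temporal graphs. Here an edge can be
used only at given time steps, and two agents may pass through the same vertex
as long as they are there at different times. Figure~\ref{fig:example} shows an
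example. They proved that the problem then becomes NP-hard for two paths and
three time steps. We regard this as their main theorem, and our principal aim
is a simpler proof of it.

\begin{figure}[h]
\centering
\begin{tikzpicture}[x=.85cm,y=-1.3cm,
  v/.style={circle,draw,inner sep=0pt,minimum size=4.5mm,font=\scriptsize}]
\foreach \t in {1,2,3}{
  \node at (-1.4,\t) {time \t};
  \foreach \p in {0,...,12}{\node[v] (n\t-\p) at (\p,\t) {\p};}}
\foreach \p/\q in {1/2,6/7,7/8,10/11}{\draw[thick,->] (n1-\p)--(n1-\q);}
\foreach \p/\q in {2/4,4/6,8/10}{
  \draw[thick,->] (n1-\p) to[bend left=45] (n1-\q);}
\foreach \p [count=\q] in {0,...,9}{
  \draw[thick,densely dotted,->] (n2-\p)--(n2-\q);}
\draw[thick,->] (n3-11.south) to[bend left=15] (n3-3.south);
\draw[thick,->] (n3-3.north) to[bend left=15] (n3-9.north);
\draw[thick,->] (n3-9.south) to[bend left=15] (n3-5.south);
\draw[thick,->] (n3-5.north) to[bend left=15] (n3-12.north);
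\end{tikzpicture}
\caption{Two temporally disjoint paths. The solid one waits at vertex~$11$
while the dotted one passes. This is a solution of the instance that
Theorem~\ref{thm:main} builds from
$(x_1\vee x_2)\wedge(\neg x_1\vee x_2)\wedge(x_1\vee\neg x_2)$, whose clauses
become the sets $\{3,7\}$, $\{4,9\}$, $\{5,8\}$. Unused edges are not drawn.}
\label{fig:example}
\end{figure}

\paragraph*{Related work.}
The only earlier proof of the main theorem that we know of is the original
one~\cite{KMMNZ}. It reduces from \textsc{Exact $(3,4)$-SAT}~\cite{Tovey}. One
path crosses a chain of variable gadgets at time~$1$ and a chain of clause
gadgets at time~$3$, while the other is threaded through both sides of all
variable gadgets at time~$2$. Casteigts et al.~\cite{CHMZ} had used such chains
for restless temporal paths. We keep from~\cite{KMMNZ} the idea that the second
path serves only to stop the first one from waiting. Later work treats
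structural parameters~\cite{KMZ}, paths with a common source and
sink~\cite{ILMS}, and path covers~\cite{CDFK}.

We also borrow some classical ideas. Limiting the occurrences of a variable by
a cycle of implications is standard~\cite{Tovey}. Viewing satisfiability as a
choice of non-conflicting literal occurrences goes back to Karp's reduction to
\textsc{Clique}~\cite{Karp}. Choosing pairwise non-consecutive integers from
given sets is a form of interval selection~\cite{Spieksma} and of rainbow
matching on a path~\cite{LP}, both known to be hard. For temporal lines we
represent the arcs of an acyclic digraph by intervals and make all capacities
tight, as Marx~\cite{Marx} does for coloring problems, building on
Vygen~\cite{Vygen}.

\paragraph*{Our contributions.}
Our proof of the main theorem (Theorem~\ref{thm:main}) replaces the variable
gadgets by one fact: a path that crosses an interval of integers in steps of
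length at most two can skip a set of inner points exactly when no two of them
are consecutive. With the gadgets gone, no connector vertices between variables
or clauses are needed, and the second path simply runs through the integers in
order. The only result we assume is the NP-hardness of \textsc{Sat}.

We then reprove, at full strength, the three other results that lead the
abstract of~\cite{KMMNZ}; see Table~\ref{tab:overview}. Our reduction for
temporal lines differs entirely from the original one. Our XP algorithm is
their dynamic program, freed of its case distinctions. We do not revisit their
two algorithms for special cases on trees and lines.

\begin{table}[t]
\centering\small
\begin{tabularx}{\textwidth}{@{}lXX@{}}
\toprule
Result & Proof in \cite{KMMNZ} & Proof here\\
\midrule
Two paths: NP-hard &
\textsc{Exact $(3,4)$-SAT}; variable and clause gadgets &
\textsc{Sat}; three edge rules on an interval (Theorem~\ref{thm:main})\\
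\addlinespace
Walks: W[1]-hard &
passage from arc- to vertex-disjoint paths; removal of closed subwalks &
one clique per layer; neither step needed (Theorem~\ref{thm:w1})\\
\addlinespace
Walks: XP &
separate cases for walks that have not started or have finished &
a single transition rule (Theorem~\ref{thm:xp})\\
\addlinespace
Lines: NP-hard &
color-dependent labels; dummy pairs; induction over the colors &
at most two edges missing per layer; pigeonhole (Theorem~\ref{thm:line})\\
\bottomrule
\end{tabularx}
\caption{The original proofs and ours. The rows are Theorems~2--5 of the arXiv
version of~\cite{KMMNZ}.}
\label{tab:overview}
\end{table}

\section{Preliminaries and problem definition}

We write $[a,b]$ for the set of integers from $a$ to $b$, and $[a]$ for $[1,a]$.

\paragraph{Temporal graphs and temporally disjoint paths.}
We use the model of~\cite{KMMNZ}. A \emph{temporal graph}
$\TG=(V,(E_t)_{t\in[T]})$ of \emph{lifetime}~$T$ is a sequence of undirected
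graphs $(V,E_t)$, its \emph{layers}. The edges in $E_t$ have \emph{label}~$t$.
The union of the layers is the \emph{underlying graph}. If this is a path,
then $\TG$ is a \emph{temporal line}.

A \emph{temporal $(s,z)$-walk} consists of vertices $s=v_0,\dots,v_r=z$ and
labels $t_1\le\dots\le t_r$ with $\{v_{i-1},v_i\}\in E_{t_i}$ for all
$i\in[r]$. It is a \emph{temporal path} if no vertex is repeated. It
\emph{visits} $v_i$ at every time in $[t_i,t_{i+1}]$, where $t_0:=t_1$ and
$t_{r+1}:=t_r$. A walk without edges visits nothing. Walks are \emph{temporally
disjoint} if no two of them visit a common vertex at a common time.

\begin{center}
\begin{tabularx}{.95\textwidth}{@{}lX@{}}
\multicolumn{2}{@{}l}{\TDP}\\[2pt]
\textbf{Input:} & A temporal graph $\TG$ and a multiset $S$ of ordered vertex
pairs $(s_i,z_i)$.\\
\textbf{Question:} & Can one choose a temporal $(s_i,z_i)$-path for each pair
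so that the chosen paths are temporally disjoint?
\end{tabularx}
\end{center}
Allowing walks in place of paths gives \TDW.

\paragraph{Static disjoint paths.}
The following results are not used for the main theorem. For fixed~$k$, one can
decide in $O(n^2)$ time whether $k$ given pairs in an undirected $n$-vertex
graph can be linked by vertex-disjoint paths~\cite{KKR}.

In \ADP{} we are given an acyclic digraph $D=([n],A)$ and pairs $(a_i,b_i)$,
$i\in[k]$, and we seek pairwise arc-disjoint directed $(a_i,b_i)$-paths. This
problem is NP-hard~\cite{EIS} and W[1]-hard with respect to~$k$~\cite{Slivkins}.
By subdividing arcs and sorting topologically, we may assume that there are no
parallel arcs and that $u<v$ for all $(u,v)\in A$. We may also assume
$a_i<b_i$, as any other pair is trivial or cannot be linked.

\paragraph{Parameterized complexity.}
A problem with parameter $k$ is in XP if instances $x$ can be decided in time
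$|x|^{f(k)}$ for a computable function~$f$. W[1]-hardness is preserved by
polynomial-time reductions that keep the parameter unchanged.

\section{Few source-sink pairs}

We begin with the main theorem and then turn to walks.

\begin{theorem}\label{thm:main}
\TDP{} is NP-hard on instances with $|S|=2$ and $T=3$.
\end{theorem}

\begin{proof}
We reduce from \textsc{Sat}. Let $\phi$ be a formula in conjunctive normal
form. We may assume that each variable occurs at most twice positively and at
most once negatively. Indeed, if a variable has $r\ge2$ occurrences, use new
variables $y_1,\dots,y_r$ in them, one each, and force these to be equal by the
clauses $(\neg y_1\vee y_2),\dots,(\neg y_r\vee y_1)$. Each $y_i$ now occurs
twice with one sign and once with the other. Where necessary, exchange $y_i$
and $\neg y_i$ throughout.

\paragraph{Construction.}
Let $x_1,\dots,x_n$ be the variables and put $N:=4n+3$. Give the negative
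occurrence of $x_i$ the number $4i$, and give its positive occurrences distinct
numbers from $\{4i-1,4i+1\}$. The clauses become pairwise disjoint sets
$C_1,\dots,C_m\subseteq[3,N-2]$. Two occurrences contradict each other exactly
when their numbers are consecutive. Hence $\phi$ is satisfiable if and only if
\begin{equation}\label{eq:choice}
\text{there are } c_1\in C_1,\ \dots,\ c_m\in C_m,
\text{ no two of which are consecutive integers.}\tag{$*$}
\end{equation}
Put $C_0:=\{N\}$ and $C_{m+1}:=\{N+1\}$. Our instance has the vertex set
$[0,N+1]$, the pairs $(1,N+1)$ and $(0,N-1)$, and the edge sets
\begin{align*}
E_1&:=\{\{u,v\}\mid u,v\in[N],\ 1\le v-u\le2\},\\
E_2&:=\{\{v-1,v\}\mid v\in[N-1]\},\\
E_3&:=\{\{u,v\}\mid u\in C_j,\ v\in C_{j+1},\ j\in[0,m]\}.
\end{align*}
It can be built in polynomial time.

\paragraph{Correctness.}
We show that \eqref{eq:choice} holds if and only if there are a temporal
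$(1,N+1)$-path $P_1$ and a temporal $(0,N-1)$-path $P_2$ that are temporally
disjoint.

$(\Rightarrow)$: At time~$1$, let $P_1$ run through
$[N]\setminus\{c_1,\dots,c_m\}$ in increasing order. It starts at $1$, reaches
$N$, and by \eqref{eq:choice} takes steps of length at most two. At time~$3$,
let it continue through $c_1,\dots,c_m,N+1$. No vertex is repeated. Let $P_2$
run through $0,1,\dots,N-1$ at time~$2$. At that time $P_1$ visits only~$N$, so
the paths are temporally disjoint.

$(\Leftarrow)$: Vertex $0$ is isolated in layer~$1$ and vertex $N-1$ is
isolated in layer~$3$. So all labels of $P_2$ equal~$2$, and $P_2$ visits all
of $[0,N-1]$ at time~$2$. In particular, $P_1$ does not use label~$2$. As
vertex $1$ is isolated in layer~$3$ and vertex $N+1$ in layer~$1$, the path
$P_1$ begins with label~$1$ and ends with label~$3$. The inner vertex at which
its label changes is visited at time~$2$, so it must be~$N$.

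The part of $P_1$ in layer~$3$ leads from $C_0$ to $C_{m+1}$, and each step
changes the index of the set by one. So it contains some $c_j\in C_j$ for every
$j\in[m]$. The part in layer~$1$ leads from $1$ to $N$ in steps of length at
most two, so it cannot miss two consecutive numbers of~$[N]$. It misses all of
$c_1,\dots,c_m$, because $P_1$ is a path. This proves \eqref{eq:choice}.
\end{proof}

The last step fails for walks. There, hardness comes from the number of pairs,
and we let time play the role of a topological order.

\begin{theorem}\label{thm:w1}
\TDW{} is W[1]-hard with respect to $|S|$, also on temporal graphs in which
every edge has exactly one label.
\end{theorem}

\begin{proof}
We reduce from \ADP.

\paragraph{Construction.}
The vertices are the arcs of $D$ together with new vertices $s_i,z_i$ for
$i\in[k]$, and $S$ consists of the $k$ pairs $(s_i,z_i)$. For $t\in[n]$, the
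edges of layer~$t$ form a clique on
\[
K_t:=\{e\in A\mid t\text{ is an end of }e\}\cup\{s_i\mid a_i=t\}
\cup\{z_i\mid b_i=t\}.
\]
For $t<t'$, the set $K_t\cap K_{t'}$ equals $\{(t,t')\}$ if $(t,t')\in A$ and
is empty otherwise. In particular, no edge has two labels.

\paragraph{Correctness.}
$(\Rightarrow)$: A directed path $a_i=t_0,\dots,t_r=b_i$ gives the temporal
path with vertices $s_i,(t_0,t_1),\dots,(t_{r-1},t_r),z_i$ and labels
$t_0,\dots,t_r$. Arc-disjoint paths give temporal paths with no common vertex.

$(\Leftarrow)$: Let $t_0<\dots<t_r$ be the distinct labels on the $i$th walk.
Then $t_0=a_i$ and $t_r=b_i$. The label changes from $t_{j-1}$ to $t_j$ at a
vertex of $K_{t_{j-1}}\cap K_{t_j}$. Thus $(t_{j-1},t_j)$ is an arc, and the
walk visits it at time $t_{j-1}$. So $t_0,\dots,t_r$ is a directed
$(a_i,b_i)$-path. If two of these paths shared an arc $(u,v)$, both walks would
visit it at time~$u$.
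\end{proof}

In the dynamic program of~\cite{KMMNZ}, walks that have not started or have
already finished need separate treatment, since they block no vertex. We avoid
this by giving each walk two private vertices to rest on.

\begin{theorem}\label{thm:xp}
\TDW{} is in XP with respect to $|S|$. For fixed $|S|$ it is solvable in
$O(|V|^{2|S|+2}\cdot T)$ time.
\end{theorem}

\begin{proof}
Discard all pairs whose source and sink coincide, and let $(s_i,z_i)$,
$i\in[k]$, be the others. In every layer attach a new leaf $s_i'$ to $s_i$ and
a new leaf $z_i'$ to $z_i$. Call the resulting layers $G_1,\dots,G_T$, and put
$V_i:=V\cup\{s_i',z_i'\}$. For $u,v\in V_1\times\dots\times V_k$, write
$u\to_t v$ if $G_t$ has pairwise vertex-disjoint $(u_i,v_i)$-paths, $i\in[k]$,
where a path may be a single vertex. We compute
\[
R_0:=\{(s_1',\dots,s_k')\},\qquad
R_t:=\{v\mid u\to_t v\text{ for some }u\in R_{t-1}\}\quad(t\in[T]),
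\]
and accept if $(z_1',\dots,z_k')\in R_T$.

\paragraph{Correctness.}
$(\Rightarrow)$: Given a solution, extend the $i$th walk by the edge from
$s_i'$, with its first label, and the edge to $z_i'$, with its last label. Let
it rest on $s_i'$ beforehand and on $z_i'$ afterwards. This adds no visit to a
vertex of~$V$. At each time $t$ the $k$ walks now trace vertex-disjoint static
walks in $G_t$, each starting where its predecessor ended. Shortening these to
paths gives a sequence of steps $\to_1,\dots,\to_T$ from $(s_1',\dots,s_k')$ to
$(z_1',\dots,z_k')$, so we accept.

$(\Leftarrow)$: Take such a sequence, and let $Q_{i,t}$ be the $i$th path of
step~$t$. It lies in $V_i$, because a leaf is never an inner vertex of a path.
Give its edges label~$t$ and concatenate over all~$t$. The result is a temporal
$(s_i',z_i')$-walk that at time $t$ visits only vertices of $Q_{i,t}$. These
$k$ walks are therefore temporally disjoint. From each, take a shortest
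contiguous part leading from $s_i'$ to $z_i'$ and remove its first and last
edge. This adds no visits and leaves a temporal $(s_i,z_i)$-walk in~$\TG$.

\paragraph{Running time.}
There are at most $(|V|+2)^{2k}\cdot T$ tests of the form $u\to_t v$. For
fixed $k$, each takes $O(|V|^2)$ time~\cite{KKR}.
\end{proof}

Theorem~\ref{thm:xp} also shows that the lifetime in Theorem~\ref{thm:main} is
optimal unless $\mathrm{P}=\mathrm{NP}$. If $T\le2$, a walk visits $v$ at time
$t$ exactly when it uses an edge at $v$ with label~$t$. Cutting out closed
subwalks then adds no visits, so the path and walk problems have the same
answer.

\section{Temporal lines}

On a line, a walk must visit every vertex between its source and its sink. We
let each vertex be needed by exactly as many walks as there are time steps,
which leaves no room for waiting or for moving outside these intervals.

\begin{theorem}\label{thm:line}
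\TDP{} and \TDW{} are NP-hard on temporal lines, even if every source lies to
the left of its sink and every layer lacks at most two edges of the underlying
path.
\end{theorem}

\begin{proof}
We reduce from \ADP. By adding isolated arcs, we may assume $|A|>k$.

\paragraph{Construction.}
Let $L$ be the path $0,1,\dots,2n+1$, and let $e_v:=\{2v-1,2v\}$ for $v\in[n]$.
The lifetime is $T:=|A|$. For $i\le k$, layer~$i$ is $L$ without $e_{a_i}$ and
$e_{b_i}$. The remaining layers equal~$L$.

For $0\le u<v\le n+1$ write $\seg uv:=[2u,2v-1]$. Each arc $(u,v)$ contributes
three \emph{requests}, namely the components of $L-e_u-e_v$:
\[
\seg0u,\qquad\seg uv,\qquad\seg v{n+1}.
\]
Requests are counted with multiplicity. For each request $[p,q]$ we put the
pair $(p,q)$ into~$S$; note that $p<q$. A \emph{tiling} is a collection of
requests that partitions the vertex set of~$L$. The three requests of any arc
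form a tiling, so every vertex lies in exactly $T$ requests.

\paragraph{Correctness.}
We derive temporal paths from arc-disjoint paths, and arc-disjoint paths from
temporal walks. This covers both problems.

$(\Rightarrow)$: Let $a_i=v_0,\dots,v_r=b_i$ be the $i$th directed path.
Regroup the requests of its $r$ arcs into the $r-1$ tilings
$\seg0{v_j},\seg{v_j}{n+1}$, where $j\in[r-1]$, and the tiling
\[
\seg0{v_0},\ \seg{v_0}{v_1},\ \dots,\ \seg{v_{r-1}}{v_r},\ \seg{v_r}{n+1}.
\]
No request of this last tiling crosses $e_{a_i}$ or $e_{b_i}$, and we assign it
to layer~$i$. As the paths are arc-disjoint, we can do this for all $i\in[k]$.
Counting the tilings of unused arcs, we still have $T$ tilings, and we assign
the other $T-k$ of them to the complete layers, one each. Traversing every
request from left to right within its layer gives temporally disjoint paths.

$(\Leftarrow)$: Take temporally disjoint walks. A vertex $x$ is visited by the
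walks of the $T$ requests that contain it. Since there are only $T$ time steps,
each of these walks visits $x$ at exactly one time, every time is used, and no
other walk visits~$x$. Hence each walk uses a single label and visits exactly
the vertices of its request, and the requests with any given label form a
tiling.

For $i\in[k]$, the set $\seg{a_i}{b_i}$ is a component of layer~$i$. It is
therefore partitioned by requests $\seg{v_0}{v_1},\dots,\seg{v_{r-1}}{v_r}$
with label~$i$, where $a_i=v_0<\dots<v_r=b_i$. All $v_j$ lie in $[n]$, so these
are middle requests of arcs, and $v_0,\dots,v_r$ is a directed
$(a_i,b_i)$-path. The $k$ paths are arc-disjoint, because the middle request of
an arc receives only one label.
\end{proof}

The NP-hardness of \ADP{} itself follows quickly from \eqref{eq:choice}, so
Theorem~\ref{thm:line} also rests on \textsc{Sat} alone. Take an arc
$(p^-,p^+)$ for each $p\in[N]$, an arc $(p^+,q^-)$ whenever $1\le q-p\le2$, and
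arcs $(\alpha_j,p^-)$ and $(p^+,\beta_j)$ for $j\in[m]$ and $p\in C_j$. This
digraph is acyclic. Ask to link $(1^-,N^+)$ and all $(\alpha_j,\beta_j)$. A
path from $\alpha_j$ to $\beta_j$ needs an arc $(c_j^-,c_j^+)$ with
$c_j\in C_j$, and any such arc suffices together with two arcs that no other
pair can use. A path from $1^-$ to $N^+$ can avoid the chosen arcs exactly when
no two $c_j$ are consecutive.

\section{Conclusion}

Both NP-hardness theorems of~\cite{KMMNZ} come down to elementary facts about
intervals. For two paths, steps of length at most two cannot skip two
consecutive integers. For temporal lines, $T$ walks that need the same vertex
within $T$ time steps get one step each. Both reductions let a walk use several
edges in one time step, as the model of~\cite{KMMNZ} allows. It would be
interesting to find equally short proofs of the parameterized hardness results
that Kunz et al.~\cite{KMZ} obtained for strictly increasing labels.

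\begin{thebibliography}{99}

\bibitem{CHMZ}
A.~Casteigts, A.-S. Himmel, H.~Molter, and P.~Zschoche.
Finding temporal paths under waiting time constraints.
\emph{Algorithmica} 83:2754--2802, 2021. arXiv:1909.06437.

\bibitem{CDFK}
D.~Chakraborty, A.~Dailly, F.~Foucaud, and R.~Klasing.
Algorithms and complexity for path covers of temporal DAGs: when is Dilworth
dynamic? arXiv:2403.04589, 2024.

\bibitem{EIS}
S.~Even, A.~Itai, and A.~Shamir.
On the complexity of timetable and multicommodity flow problems.
\emph{SIAM J. Comput.} 5:691--703, 1976.

\bibitem{ILMS}
A.~Ibiapina, R.~Lopes, A.~Marino, and A.~Silva.
Menger's theorem for temporal paths (not walks).
arXiv:2206.15251, 2022.

\bibitem{Karp}
R.~M. Karp.
Reducibility among combinatorial problems.
In \emph{Complexity of Computer Computations}, pages 85--103. Plenum, 1972.

\bibitem{KKR}
K.~Kawarabayashi, Y.~Kobayashi, and B.~Reed.
The disjoint paths problem in quadratic time.
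\emph{J. Combin. Theory Ser. B} 102:424--435, 2012.

\bibitem{KMMNZ}
N.~Klobas, G.~B. Mertzios, H.~Molter, R.~Niedermeier, and P.~Zschoche.
Interference-free walks in time: temporally disjoint paths.
In \emph{Proc. IJCAI 2021}, pages 4090--4096. arXiv:2105.08335.
Journal version: \emph{Auton. Agents Multi-Agent Syst.} 37, 2023.

\bibitem{KMZ}
P.~Kunz, H.~Molter, and M.~Zehavi.
In which graph structures can we efficiently find temporally disjoint paths and
walks? In \emph{Proc. IJCAI 2023}. arXiv:2301.10503.

\bibitem{LP}
V.~B. Le and F.~Pfender.
Complexity results for rainbow matchings.
\emph{Theoret. Comput. Sci.} 524:27--33, 2014. arXiv:1312.7253.

\bibitem{Marx}
D.~Marx.
Precoloring extension on unit interval graphs.
\emph{Discrete Appl. Math.} 154:995--1002, 2006.
See also his note \emph{A short proof of the NP-completeness of circular arc
coloring}, 2003.

\bibitem{RS}
N.~Robertson and P.~D. Seymour.
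Graph minors. XIII. The disjoint paths problem.
\emph{J. Combin. Theory Ser. B} 63:65--110, 1995.

\bibitem{Slivkins}
A.~Slivkins.
Parameterized tractability of edge-disjoint paths on directed acyclic graphs.
\emph{SIAM J. Discrete Math.} 24:146--157, 2010.

\bibitem{Spieksma}
F.~C.~R. Spieksma.
On the approximability of an interval scheduling problem.
\emph{J. Sched.} 2:215--227, 1999.

\bibitem{Tovey}
C.~A. Tovey.
A simplified NP-complete satisfiability problem.
\emph{Discrete Appl. Math.} 8:85--89, 1984.

\bibitem{Vygen}
J.~Vygen.
NP-completeness of some edge-disjoint paths problems.
\emph{Discrete Appl. Math.} 61:83--90, 1995.

\end{thebibliography}

\end{document}
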